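\documentclass[11pt,oneside]{amsart}
\usepackage[centering]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand\SL{\mathrm{SL}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SU{\mathrm{SU}}
\newcommand\MM{\mathrm{M}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\mcB{\mathcal{B}}
\newcommand\mcF{\mathcal{F}}
\newcommand\dd{\mathrm{d}}
\newcommand\eps{\varepsilon}
\newcommand\ov{\overline}

\title{Non-spherical sup-norm bounds without amplification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blomer, Harcos, Maga and Mili\'cevi\'c proved that a vector-valued cusp form
for $\SL_2(\ZZ[i])$, with bounded spectral parameter and minimal $K$-type of
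dimension $2\ell+1$, is $O(\ell^{4/3+\eps})$ on compact sets. We give a short
proof that rests on the Casimir eigenvalue and Bessel's inequality. It yields
$O(\ell)$ and applies to every discrete subgroup of $\SL_2(\CC)$. A separate
argument with a theta kernel recovers and sharpens their bounds for the
individual components.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The sup-norm problem with $K$-types}
How large can an $L^2$-normalized automorphic form be at a point? Since the
work of Iwaniec and Sarnak \cite{IS}, the usual tool for this question has been
an amplified pre-trace formula. Blomer, Harcos, Maga and Mili\'cevi\'c
\cite{BHMM} introduced a variant in which the growing parameter is the
dimension of a $K$-type.

Let $G=\SL_2(\CC)$ and $K=\SU_2(\CC)$, and let $\Gamma\subset G$ be a discrete
subgroup. For an integer $\ell\geq1$, let $\tau_\ell$ be the irreducible
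representation of $K$ of dimension $d=2\ell+1$. Consider an irreducible
subrepresentation $(\pi,V)$ of $L^2(\Gamma\backslash G)$ with minimal $K$-type
$\tau_\ell$. It is a unitary principal series representation $\pi_{\nu,\ell}$
with spectral parameter $\nu\in i\RR$, and it contains exactly one copy
$V^\ell$ of $\tau_\ell$ (see \S\ref{sec:G}). Choose an orthonormal basis
$(\phi_q)_{|q|\leq\ell}$ of $V^\ell$ such that
$\mathrm{diag}(e^{i\theta},e^{-i\theta})$ acts on $\phi_q$ by $e^{2iq\theta}$,
and put
\[\Phi(g):=\Bigl(\sum_{|q|\leq\ell}|\phi_q(g)|^2\Bigr)^{1/2}.\]

\subsection{Main results I: the vector-valued form}
The main theorem of \cite{BHMM}, Theorem~1 there, states that for
$\Gamma=\SL_2(\ZZ[i])$, cuspidal $V$ and bounded $\nu$, one has
$\Phi\ll\ell^{4/3+\eps}$ on compact sets. Our purpose is to give a simple
proof of it, in the following stronger form.

\begin{theorem}\label{thm1}
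Let $\Gamma\subset G$ be any discrete subgroup, and let $I\subset i\RR$ and
$\Omega\subset G$ be compact. If $V$ is as above and $\nu\in I$, then
\[\|\Phi|_\Omega\|_\infty\ll_{I,\Omega,\Gamma}\ell.\]
\end{theorem}

The proof in \cite{BHMM} combines the Plancherel theorem, a new Paley--Wiener
theorem, decay estimates for spherical trace functions, an amplifier and a
matrix count. The recent sequel \cite{BHMM2} on $\GL(n)$ follows the same
plan, and we know of no other proof in the literature. None of these five
ingredients is needed here. The complete proof is contained in
\S\S\ref{sec:prelim}--\ref{sec:proof1}.

\begin{remark}
The baseline in \cite{BHMM} is $\ell^{3/2}$, the square root of the spectral
density $\ell^2$ times the dimension $d$. Theorem~\ref{thm1} shows that the
factor $d$ can be removed without arithmetic. This is natural: as noted in
\cite[\S1.4]{BHMM}, following Sarnak, $\Phi(g)$ is the value at $g$ of a
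single unit vector of $V^\ell$. We do not obtain a power saving over the new
baseline $\ell$ for $\Phi$.
\end{remark}

\subsection{Main results II: the components}
The companion results of \cite{BHMM} also admit a shorter proof.

\begin{theorem}\label{thm2}
In the situation of Theorem~\ref{thm1}, let $\Gamma=\SL_2(\ZZ[i])$, and let $V$
be a cuspidal automorphic representation, so that the Hecke operators act on it
by scalars. Then, for all $|q|\leq\ell$ and $\eps>0$,
\[\|\phi_q|_\Omega\|_\infty\ll_{\eps,I,\Omega}
\ell^{1/2+\eps}(1+\ell-|q|)^{1/4}.\]
\end{theorem}

This contains \cite[Th.~2 and 3]{BHMM}. The exponents $26/27$ (all $q$) and
$7/8$ ($q=0$) become $3/4$, and the exponent $1/2$ for $q=\pm\ell$ no longer
requires $V$ to lift to $\mathrm{PGL}_2$. Sections~\ref{sec:theta} and
\ref{sec:proof2} serve only this theorem. The results of \cite{BHMM} on
spherical functions and Paley--Wiener theory are neither used nor reproved.

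\subsection{Approximate invariance}
On the minimal $K$-type, the Casimir eigenvalues of $G$ and $K$ are both about
$\ell^2$, but their difference is only about $\ell$. This difference is the
squared $L^2$-norm of the gradient in the directions transverse to $K$. Hence
$\phi_\ell$ hardly changes under a fairly large box of such translations.
Bessel's inequality on $K$ then shows that a large value $\Phi(g)$ forces
$\phi_\ell$ to have large mass near $gK$.

This is a mean value argument of a classical kind, fed by an identity of
Bochner type. Bounding values through Lie algebra derivatives is in the spirit
of Bernstein--Reznikov \cite{BR}. Approximately equivariant vectors are central
to the orbit method of Nelson--Venkatesh \cite{NV}, which Assing--Toma
\cite{AT} applied to sup-norms.

\subsection{Theta kernels and matrix counting}
For Theorem~\ref{thm2} we follow the theta kernel method of Steiner \cite{St}
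and Khayutin--Steiner \cite{KS}; see also \cite{KNS}. In \cite{BHMM} this
method was replaced by a double pre-trace formula and a Voronoi formula. We
use one explicit kernel, symmetric in its three variables, and need no spectral
expansion. The Weil representation and the shape of the lifting identity are
classical \cite{JL,Sh}. The count in Lemma~\ref{lem:count}, including the idea
of its proof, is from \cite[\S7.2]{BHMM}.

\subsection{Notation}
We abbreviate $\phi:=\phi_\ell$. For $x\in\CC$, $y\in\CC^\times$ and $k\in K$
we write
\[n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
a(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\quad
k=\begin{pmatrix}\alpha&\beta\\-\bar\beta&\bar\alpha\end{pmatrix},\quad
w=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\]
The choice of square root will not matter. We give $K$ mass one, $G$ the
measure $y^{-3}\dd x\,\dd y\,\dd k$ in the coordinates $n(x)a(y)k$ with $y>0$,
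and $\Gamma\backslash G$ the quotient measure. Matrices carry the Frobenius
norm. Implied constants may depend on $I,\Omega,\Gamma$ and $\eps$, and the
small number $\eps>0$ may change between occurrences.

\section{Preliminaries}\label{sec:prelim}

\subsection{Representations of $\SL_2(\CC)$}\label{sec:G}
By the classification of the unitary dual \cite[\S II.4, Th.~16.2]{Kn}, $V$ is
isomorphic to the representation $\pi_{\nu,\ell}$, by right translation, on the
functions $f:G\to\CC$ with
\[f(n(x)a(y)g)=|y|^{1+\nu}(y/|y|)^{-\ell}f(g),\qquad f|_K\in L^2(K).\]
By Frobenius reciprocity, $\tau_\ell$ occurs once. The $\phi_q$ are $K$-finite,
hence smooth.

The real Lie algebra of $G$ has a basis consisting of
\[X_1=\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
X_2=\frac12\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
X_3=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix}\]
and the matrices $Y_j=iX_j$, which span the Lie algebra of $K$. All six act
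skew-symmetrically on smooth vectors, and
\begin{equation}\label{lie}
[X_1,X_2]=Y_3,\qquad Y_3\phi=i\ell\phi,\qquad
\sum_jY_j^2\phi=-\ell(\ell+1)\phi.
\end{equation}
The Casimir element of $G$ is
\[\sum_j(X_j^2-Y_j^2)
=X_3^2-2X_3-Y_3^2+(X_1+Y_2)(X_1-Y_2)+(X_2-Y_1)(X_2+Y_1).\]
It acts on $V$ by a scalar. To find the scalar, apply it to a smooth $f$ as
above and evaluate at the identity. The last two terms give zero, because
$X_1+Y_2$ and $X_2-Y_1$ are strictly upper triangular. The others give
$(1+\nu)^2-2(1+\nu)+\ell^2$ times $f(1)$. Thus
\begin{equation}\label{casimir}
\sum_j(X_j^2-Y_j^2)\phi=(\ell^2+\nu^2-1)\phi.
\end{equation}

\subsection{Representations of $\SU_2(\CC)$}
Put $D_q(k):=\langle\pi(k)\phi,\phi_q\rangle$. By Schur orthogonality, the
functions $\sqrt d\,D_q$ are orthonormal in $L^2(K)$. Since $\tau_\ell$ occurs
once in $V$, the same relations give
$d\int_K\ov{D_q(k)}\pi(k)u\,\dd k=\langle u,\phi\rangle\phi_q$ for all
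$u\in V$. For continuous $u\in V$ this reads
\begin{equation}\label{schur}
d\int_K u(gk)\ov{D_q(k)}\,\dd k=\langle u,\phi\rangle\,\phi_q(g),
\qquad g\in G.
\end{equation}

\section{Proof of Theorem~\ref{thm1}}\label{sec:proof1}

Let $\mu:=1+|\nu|^2$, and consider the box
\[\mcB:=\Bigl\{x_1X_1+x_2X_2+x_3X_3\ :\ x_j\in\RR,\quad
|x_1|,|x_2|\leq\frac1{6\sqrt{\ell+\mu}},\quad
|x_3|\leq\frac1{6\sqrt\mu}\Bigr\}.\]
Its volume is $\asymp1/\ell$.

\begin{lemma}\label{lem:box}
For $X\in\mcB$ we have $\Re\langle\pi(\exp X)\phi,\phi\rangle\geq1/2$.
\end{lemma}

\begin{proof}
By \eqref{lie} and \eqref{casimir},
\begin{equation}\label{energy}
\sum_j\|X_j\phi\|^2=\ell(\ell+1)-(\ell^2+\nu^2-1)=\ell+\mu.
\end{equation}
The uncertainty inequality
\begin{equation}\label{uncertainty}
\ell=|\langle[X_1,X_2]\phi,\phi\rangle|
\leq2\|X_1\phi\|\,\|X_2\phi\|\leq\|X_1\phi\|^2+\|X_2\phi\|^2
\end{equation}
then shows that $\|X_3\phi\|^2\leq\mu$. Hence $\|X\phi\|\leq1/2$ for
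$X\in\mcB$, and by unitarity
\[\|\pi(\exp X)\phi-\phi\|
=\Bigl\|\int_0^1\pi(\exp tX)X\phi\,\dd t\Bigr\|\leq\frac12.\qedhere\]
\end{proof}

By \eqref{schur} and Bessel's inequality in $L^2(K)$, every continuous
$u\in V$ satisfies
\[|\langle u,\phi\rangle|^2\,\Phi(g)^2\leq d\int_K|u(gk)|^2\,\dd k.\]
Take $u=\pi(\exp X)\phi$ and integrate over $X\in\mcB$. Lemma~\ref{lem:box}
gives
\begin{equation}\label{meanvalue}
\mathrm{vol}(\mcB)\,\Phi(g)^2
\leq4d\int_{\mcB}\int_K|\phi(gk\exp X)|^2\,\dd k\,\dd X.
\end{equation}
The polar decomposition $(k,X)\mapsto k\exp X$ is a diffeomorphism
$K\times\RR^3\to G$. So on the fixed cube $\mcB_0\supset\mcB$ given by
$|x_j|\leq1$, the measure $\dd k\,\dd X$ is at most a constant times Haar
measure. As $\Gamma$ is discrete, the compact set $\Omega K\exp\mcB_0$ meets
each $\Gamma$-orbit in $O(1)$ points. For $g\in\Omega$, the double integral in
\eqref{meanvalue} is therefore $\ll\|\phi\|_2^2=1$, and
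\[\Phi(g)^2\ll d/\mathrm{vol}(\mcB)\ll\ell^2.\]
This proves Theorem~\ref{thm1}.\qed

\begin{remark}
Even \eqref{uncertainty} can be omitted if one only wants
\cite[Th.~1]{BHMM}. Using \eqref{energy} alone, with a cube of side
$\asymp\ell^{-1/2}$ in place of $\mcB$, one gets $\Phi(g)\ll\ell^{5/4}$.
\end{remark}

\section{A theta kernel}\label{sec:theta}

From now on $\Gamma$ and $V$ are as in Theorem~\ref{thm2}. Realizing
$\tau_\ell$ as $\mathrm{Sym}^{2\ell}\CC^2$ and adjusting the phases of the
$\phi_q$, we have
\begin{equation}\label{Dq}
D_q(k)=\binom{2\ell}{\ell+q}^{1/2}\alpha^{\ell+q}\bar\beta^{\ell-q}.
\end{equation}
Orthogonality and the binomial theorem give, for $A,B,A',B'\in\CC$,
\begin{equation}\label{sphere}
d\int_K(\alpha A+\bar\beta B)^{2\ell}\,
\ov{(\alpha A'+\bar\beta B')}^{\,2\ell}\,\dd k
=(A\ov{A'}+B\ov{B'})^{2\ell}.
\end{equation}

\subsection{Hecke eigenvalues}
For $0\neq m\in\ZZ[i]$, let $\Gamma_m$ be the set of matrices in
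$\MM_2(\ZZ[i])$ of determinant $m$. The Hecke eigenvalues are defined by
\[\sum_{\gamma\in\Gamma\backslash\Gamma_m}u(m^{-1/2}\gamma g)
=|m|\lambda(m)u(g),\qquad u\in V.\]
Choose $j\in\{0,2\}$ with $i^j=\lambda(i)=\pm1$. Then
$(\det g/|\det g|)^j\phi(g/\sqrt{\det g})$ is a cuspidal Hecke eigenform on
$\GL_2(\ZZ[i])\backslash\GL_2(\CC)$. It generates a unitary cuspidal
representation $\Pi$ of $\GL_2$ over $\QQ(i)$, of level one and analytic
conductor $C(\Pi)\ll\ell^{O(1)}$, and
\[Z(\sigma):=\sum_{m\neq0}\frac{|\lambda(m)|^2}{|m|^{2\sigma}}
=\frac{4\zeta_{\QQ(i)}(\sigma)L(\sigma,\Pi,\mathrm{Ad})}
{\zeta_{\QQ(i)}(2\sigma)},\qquad\sigma>1.\]
We quote the Hoffstein--Lockhart bound
$L(1,\Pi,\mathrm{Ad})\gg C(\Pi)^{-\eps}$, valid for unitary cuspidal
representations of $\GL_2$ over a fixed number field (\cite{HL}; see
\cite[\S2.2]{MV}). It is also an input in \cite[\S2.7]{BHMM}. It gives
\begin{equation}\label{HL}
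\mathop{\mathrm{res}}_{\sigma=1}Z(\sigma)\gg\ell^{-\eps}.
\end{equation}

\subsection{The kernel and its symmetry}
Put $e(z):=\exp(2\pi i\Re z)$. Write $\xi\in\MM_2(\CC)$ with entries $\xi_{ij}$
and columns $\xi_1,\xi_2$. For Schwartz functions $f$ on $\MM_2(\CC)$ and
$g,h\in G$, define
\[R(g,h)f(\xi):=f(g^\top\xi h),\qquad
\mcF f(\xi):=\int_{\CC^2}f(\xi_1,z)\,e(\det(\xi_2,z))\,\dd z.\]
The operator $\mcF$ is an involution commuting with $R(g,1)$. Thus
$\omega(s):=\mcF R(1,s)\mcF$ is a representation of $G$. Substitution gives
\[\omega(n(x))f(\xi)=e(x\det\xi)f(\xi),\qquad
\omega(a(y))f(\xi)=|y|^2f(y^{1/2}\xi),\]
and shows that $\omega(w)$ is the Fourier transform with kernel
$e(\det(\xi+\xi')-\det\xi-\det\xi')$. These elements generate $G$, so $\omega$
commutes with every $R(g,h)$ and with transposition.

Let $\Psi(\xi):=\xi_{11}^{2\ell}e^{-\pi\|\xi\|^2}$ and
$\Psi_s:=\omega(s)\Psi$. For holomorphic polynomials $P$ we have the Gaussian
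integral
\[\int_\CC P(z)e^{-\pi|z|^2}e(-bz)\,\dd z=P(-i\bar b)e^{-\pi|b|^2}.\]
It shows that $\mcF\Psi=\Psi$, and it evaluates
$\omega(k)\Psi=\mcF R(1,k)\Psi$. For $y>0$ we find
\begin{equation}\label{explicit}
\Psi_{n(x)a(y)k}(\xi)=y^{\ell+2}e(x\det\xi)\,
(\alpha\xi_{11}+i\bar\beta\,\ov{\xi_{22}})^{2\ell}e^{-\pi y\|\xi\|^2}.
\end{equation}
Moreover,
\begin{equation}\label{equivariance}
\Psi_s(\xi)=d\int_K\bar\alpha^{2\ell}\,\Psi_s(k^\top\xi)\,\dd k
=d\int_K\bar\alpha^{2\ell}\,\Psi_s(\xi k)\,\dd k.
\end{equation}
Indeed, this holds for $s=1$ by \eqref{sphere}, and $\omega$ commutes with $R$.

Our kernel is
\[\Theta(g,h,s):=\sum_{\gamma\in\MM_2(\ZZ[i])}\Psi_s(g^\top\gamma h).\]
Transposition shows that it is symmetric in $g$ and $h$. Since
$\mcF R(g,h)\Psi_s=R(g,s)\Psi_h$, Poisson summation in the second column shows
that it is symmetric in $h$ and $s$. So $\Theta$ is symmetric in all three
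variables. It is left $\Gamma$-invariant in $g$, hence in each variable. By
\eqref{explicit}, the series of absolute values grows at most polynomially on
Siegel sets. All integrals of $\Theta$ against cusp forms below therefore
converge absolutely.

\subsection{The theta lift}
Put $\phi':=\pi(w)\phi$ and $C_\ell:=(2\ell+1)!/(2\pi)^{2\ell+2}$.

\begin{lemma}\label{lem:lift}
There is a constant $c$ with $|c|^2\gg C_\ell\,\ell^{-7/2-\eps}$ such that
\begin{equation}\label{lift}
\int_{\Gamma\backslash G}\Theta(g,h,s)\phi'(h)\,\dd h=c\,\phi(g)\phi(s),
\qquad g,s\in G.
\end{equation}
Moreover, $|\phi(gw)|=|\phi(g)|$ for all $g\in G$.
\end{lemma}

\begin{proof}
\emph{Step 1: unfolding.}
Write $\pi(\Psi_s)=\int_G\Psi_s(h)\pi(h)\,\dd h$. Since
$(g^\top)^{-1}=w^{-1}gw$ and $w\in\Gamma$, the function
$g\mapsto\int_G\Psi_s(g^\top h)\phi'(h)\,\dd h$ is the vector
$\pi(w)\pi(\Psi_s)\phi'\in V$. By \eqref{equivariance}, and \eqref{schur} with
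$q=\ell$, it is a multiple of $\phi$, say $W(s)\phi$.

Split $\Theta$ according to $m=\det\gamma$. The term $\gamma=0$ vanishes. Each
right $\Gamma$-orbit of rank one contains a matrix with zero first column,
whose stabilizer in $G$ is $n(\CC)$. Such an orbit contributes zero by
cuspidality. For $m\neq0$, the map $\gamma\mapsto m\gamma^{-1}$ takes
$\Gamma_m/\Gamma$ to $\Gamma\backslash\Gamma_m$, so the contribution is
\begin{align*}
\sum_{\gamma\in\Gamma_m/\Gamma}\int_G\Psi_s(g^\top\gamma h)\phi'(h)\,\dd h
&=|m|\lambda(m)\int_G\Psi_s(m^{1/2}g^\top h)\phi'(h)\,\dd h\\
&=\frac{\lambda(m)}{|m|}W(a(m)s)\,\phi(g).
\end{align*}
Hence the left side of \eqref{lift} equals $\phi(g)F(s)$, where
\begin{equation}\label{fourier}
F(s):=\sum_{m\neq0}\frac{\lambda(m)}{|m|}W(a(m)s).
\end{equation}
Symmetry in $g$ and $s$ forces $F=c\phi$ for some $c$, which is \eqref{lift}.

\emph{Step 2: the size of $c$.}
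We have $\pi(\Psi_s)\phi'=W(s)\phi'$. In the model of \S\ref{sec:G}, the vector
$\phi'$ is a multiple of $f(n(x)a(t)k)=t^{1+\nu}\bar\alpha^{2\ell}$.
Evaluating at the identity gives $W(s)=\int_G\Psi_s(h)f(h)\,\dd h$. We compute
the $K$-integral by \eqref{equivariance}, insert \eqref{explicit}, and compute
the Gaussian integral in the unipotent variable. The result is
\[W(n(x)a(y)k)=\frac{e(x)y^{\ell+1}}d\int_0^\infty
(\alpha t^{1/2}+i\bar\beta t^{-1/2})^{2\ell}e^{-\pi y(t+1/t)}\,
t^\nu\,\frac{\dd t}t.\]
Expand $|W|^2$ with variables $t=e^{r+v}$ and $t'=e^{r-v}$. Using
\eqref{sphere} and integrating over $y$, we obtain
\begin{align*}
\int_0^\infty\!\int_K|W(a(y)k)|^2\,\dd k\,\frac{\dd y}y
&=\frac{2(2\ell+1)!}{d^3}\iint_{\RR^2}
\frac{(2\cosh r)^{2\ell}e^{2\nu v}\,\dd r\,\dd v}
{(4\pi\cosh r\cosh v)^{2\ell+2}}\\
&=\frac{C_\ell}{d^3}\int_\RR\frac{e^{2\nu v}\,\dd v}{(\cosh v)^{2\ell+2}}
\asymp C_\ell\,\ell^{-7/2}.
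\end{align*}
Here the last integral is the beta integral
$2^{2\ell+1}|\Gamma(\ell+1+\nu)|^2/(2\ell+1)!\asymp\ell^{-1/2}$.

Now integrate $|F|^2$ against the spherical Eisenstein series formed from
$y^{2\sigma}$. This series has a simple pole at $\sigma=1$ with constant
residue \cite[Ch.~6]{EGM}. By unfolding and Parseval's identity for the Fourier
series \eqref{fourier}, the integral is an absolute constant times
\[Z(\sigma)\int_0^\infty\!\int_K|W(a(y)k)|^2\,y^{2\sigma-2}\,
\dd k\,\frac{\dd y}y.\]
Letting $\sigma\to1^+$ and using \eqref{HL}, we get
$|c|^2=\|F\|_2^2\gg C_\ell\,\ell^{-7/2-\eps}$.

\emph{Step 3: translation by $w$.}
The function $\ov{\phi'}$ is a unit vector of weight $\ell$ in the minimal
$K$-type of $\ov V$, and its translate by $w$ is $\ov\phi$. Step~1 applies to
it, with some constant $c'$. Integrate $\Theta(g,h,s)\phi'(h)\ov{\phi(s)}$ over
$h$ and $s$ in both orders. This gives $c\,\phi(g)=c'\,\ov{\phi'(g)}$. Since
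$c\neq0$ and both functions have norm one, $|\phi|=|\phi'|$.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{sec:proof2}

By Theorem~\ref{thm1}, we may assume that $\ell$ is large in terms of $\eps$.

\subsection{Matrix counting}

\begin{lemma}\label{lem:count}
Let $g\in\Omega$ and $H,\Delta\geq1$. Consider the $\gamma\in\MM_2(\ZZ[i])$
with $\|\gamma\|^2\leq H$ for which the off-diagonal entries of
$g^{-1}\gamma g$ are $O(\Delta)$. The number of pairs $(\gamma,\gamma')$ of
such matrices with $\det\gamma=\det\gamma'$ is $O(H^{2+\eps}\Delta^{10})$.
\end{lemma}

\begin{proof}
The matrix $\gamma$ is determined by its trace $r\ll\sqrt H$ and the traceless
integral matrix $\gamma_0=2\gamma-r\cdot\mathrm{id}$. We have
\[4\det\gamma=r^2+\det\gamma_0,\qquad
g^{-1}\gamma_0g=\begin{pmatrix}z&O(\Delta)\\O(\Delta)&-z\end{pmatrix},
\qquad z\ll\sqrt H.\]
Distinct matrices $g^{-1}\gamma_0g$ are $\gg1$ apart. So $z$ lies in a given
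disc of radius $\rho\geq1$ for only $O(\rho^2\Delta^4)$ matrices $\gamma_0$.

Suppose $r^2\neq r'^2$. Each of the $O(H^2\Delta^8)$ pairs
$(\gamma_0,\gamma_0')$ determines the nonzero product $(r-r')(r+r')\ll H$.
By the divisor bound, this leaves $O(H^\eps)$ pairs $(r,r')$.

Suppose $r^2=r'^2$. There are $O(H^2\Delta^4)$ triples $(r,r',\gamma_0)$. From
$\det\gamma_0=\det\gamma_0'$ we get $z^2-z'^2\ll\Delta^2$, hence
$z'=\pm z+O(\Delta)$. This leaves $O(\Delta^6)$ matrices $\gamma_0'$.
\end{proof}

\subsection{An average along a geodesic}

\begin{lemma}\label{lem:geodesic}
For $g$ in any fixed compact set,
\[|\phi(g)|\int_{1/2}^2|\phi(ga(t))|\,\frac{\dd t}t\ll\ell^{1+\eps}.\]
\end{lemma}

\begin{proof}
Choose a measurable $\eta$ with $|\eta|=1$ and
$\eta(t)\phi(ga(t))=|\phi(ga(t))|$. Since $(gw)^\top=g^{-1}w^{-1}$, we have
\[\Xi(s):=\int_{1/2}^2\eta(t)\,\Theta(gw,ga(t),s)\,\frac{\dd t}t
=\int_{1/2}^2\eta(t)\sum_{\gamma\neq0}\Psi_s(g^{-1}\gamma ga(t))\,
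\frac{\dd t}t.\]
By Lemma~\ref{lem:lift} and the symmetry of $\Theta$, the quantity to be
bounded equals $|c^{-1}\int_{\Gamma\backslash G}\Xi\phi'|$, which is at most
$\|\Xi\|_2/|c|$. It therefore suffices to prove
\begin{equation}\label{goal}
\|\Xi\|_2^2\ll C_\ell\,\ell^{-3/2+\eps}.
\end{equation}

The points $n(x)a(y)k$ with $x\in\CC/\ZZ[i]$ and $y\geq1/2$ cover
$\Gamma\backslash G$ \cite[Ch.~7]{EGM}. We expand $|\Xi|^2$ and integrate over
this set. Write $\xi=g^{-1}\gamma ga(t)$, $\xi'=g^{-1}\gamma'ga(t')$, and
\begin{align*}
S&:=\|\xi\|^2+\|\xi'\|^2\asymp\|\gamma\|^2+\|\gamma'\|^2,\\
E&:=S-2|\xi_{11}\xi_{11}'|-2|\xi_{22}\xi_{22}'|
=\sum_j(|\xi_{jj}|-|\xi_{jj}'|)^2+\sum_{i\neq j}(|\xi_{ij}|^2+|\xi_{ij}'|^2).
\end{align*}
By \eqref{explicit}, the $x$-integral forces $\det\gamma=\det\gamma'$. By
\eqref{sphere}, the $k$-integral has modulus at most
$d^{-1}((S-E)/2)^{2\ell}\leq d^{-1}(S/2)^{2\ell}e^{-2\ell E/S}$. The
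$y$-integral is
\[\int_{1/2}^\infty y^{2\ell+2}e^{-\pi yS}\,\frac{\dd y}y
\leq\frac{(2\ell+1)!}{(\pi S)^{2\ell+2}}
\min\bigl(1,4^{\ell+1}e^{-\pi S/4}\bigr).\]
Consequently,
\begin{equation}\label{pairs}
\|\Xi\|_2^2\ll\frac{C_\ell}\ell
\sum_{\substack{\gamma,\gamma'\neq0\\\det\gamma=\det\gamma'}}
\int_{1/2}^2\int_{1/2}^2\frac{e^{-2\ell E/S}}{S^2}
\min\bigl(1,4^\ell e^{-\pi S/4}\bigr)\,\dd t\,\dd t'.
\end{equation}

Put $\Delta=\ell^\eps$. There are $O(H^8)$ pairs of integral matrices with
$\|\gamma\|^2+\|\gamma'\|^2\leq H$. For $S>4\ell$ the minimum is at most
$e^{-S/3}$, so this range contributes $O(e^{-\ell})$ to the sum. The range
$S\leq4\ell$, $E>S\Delta^2/\ell$ contributes $O(\ell^8e^{-2\Delta^2})$. Both
are negligible.

In the remaining range, $S\leq4\ell$ and $E\leq S\Delta^2/\ell$. Then
$E\leq4\Delta^2$, so the off-diagonal entries of $g^{-1}\gamma g$ and
$g^{-1}\gamma'g$ are $O(\Delta)$. Also $E\leq S/2$, so $|\xi_{jj}|\gg\sqrt S$
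for some $j\in\{1,2\}$. For this $j$,
\[|\xi_{jj}'|/|\xi_{jj}|=1+O(\Delta/\sqrt\ell).\]
For fixed $\gamma,\gamma'$, the left side is a constant times
$(t'/t)^{\pm1/2}$. Hence $(t,t')$ lies in a set of measure
$O(\Delta/\sqrt\ell)$. We now apply Lemma~\ref{lem:count} in dyadic ranges
$\|\gamma\|^2+\|\gamma'\|^2\asymp H$, where $1\leq H\ll\ell$. Each range
contributes
\[\ll H^{2+\eps}\Delta^{10}\cdot H^{-2}\cdot\Delta\ell^{-1/2}\]
to the sum in \eqref{pairs}. This gives \eqref{goal}.
\end{proof}

\subsection{The case $q=\ell$}
Let $\delta=1/(6\sqrt\mu)$ and $J=[e^{-\delta},e^\delta]$, and put
$u:=\int_J\pi(a(t))\phi\,\dd t/t$. Since $a(e^x)=\exp(xX_3)$,
Lemma~\ref{lem:box} gives $|\langle u,\phi\rangle|\geq\delta\gg1$. Ratios of
elements of $J$ lie in $[1/2,2]$. So Lemma~\ref{lem:geodesic} gives, on any
fixed compact set,
\[|u(g)|^2\leq\int_J|\phi(ga(t))|\int_{1/2}^2|\phi(ga(t)a(t'))|\,
\frac{\dd t'}{t'}\,\frac{\dd t}t\ll\ell^{1+\eps}.\]
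Now use \eqref{schur} with $q=\ell$. As
$d\int_K|\alpha|^{2\ell}\,\dd k=d/(\ell+1)<2$, we obtain
\begin{equation}\label{extreme}
\phi(g)\ll\max_{k\in K}|u(gk)|\ll\ell^{1/2+\eps}
\end{equation}
on any fixed compact set.

\subsection{General $q$}
From $\pi(k)\phi=\sum_qD_q(k)\phi_q$ we get
\[D_q(k)\phi_q(g)=\frac1{2\pi}\int_0^{2\pi}
\phi(ga(e^{i\theta})k)\,e^{-iq\theta}\,\dd\theta.\]
Choose $k$ with $|\alpha|^2=(\ell+q)/(2\ell)$. Then \eqref{Dq} and Stirling's
formula give $|D_q(k)|\gg(1+\ell-|q|)^{-1/4}$. Applying \eqref{extreme} on
$\Omega K$ proves Theorem~\ref{thm2}.\qed

\end{document}
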